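\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gS}{\Sigma}
\newcommand{\gO}{\Omega}
\newcommand{\gd}{\delta}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\begin{document}

\title{Short proofs in the spectral theory of operator measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf 1. Introduction.}
Compressing a resolution of the identity to a subspace destroys its
orthogonality. One is thus led to ask how much of the classical
multiplicity theory survives for a general operator measure.
M.~M.~Malamud and S.~M.~Malamud answered this question in the note [11];
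their detailed exposition is [12].

In what follows, $H$ is a separable complex Hilbert space, and $\gS$ is an
operator measure in $H$. This means that a bounded operator $\gS(\gd)\ge0$
is assigned to each bounded Borel set $\gd\subset\R$, and that
$\mu_f(\gd):=(\gS(\gd)f,f)$ is countably additive for each $f\in H$.
We do not assume that $\gS$ is bounded on the whole line. We put
$I_n=[-n,n]$ and write $\rho\sim\gS$ if a $\sigma$-finite scalar measure
$\rho$ has the same bounded null sets as $\gS$.

The note [11] has two principal results. One is the description of the space
$L_2(\gS,H)$ [11, Theorem 1], which solves a problem of M.~G.~Krein. The other
states that a typical vector has maximal type [11, Theorem 3]. We prove them,
independently of each other, in Sections 2 and 3. In Section 4 the two are
combined to give the theorem on Hellinger chains [11, Theorem 4]. No result
of [11] or [12] is used.

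The theorem on maximal type is reduced to the fact that certain closed sets
meet every line of a fixed direction in finitely many points. The proof
requires no Radon--Nikodym derivative, no dilation, and no vector of maximal
type known in advance. The count of points on a line is adapted from the
standard proof of Rybakov's theorem on vector measures
([14], [4, Ch.~IX]), whose category version is due to B.~Walsh [15].
The passage from lines to Gaussian measures is familiar from the theory of
Gaussian null sets [13].

The space $L_2(\gS,H)$ was described by I.~S.~Kac [9] for $\dim H<\infty$.
In infinite dimensions the closest work, besides [12], is [6], [7], [8]
and [10, \S2]. The proof in [7], given for bounded measures, develops the
measurable families of Hilbert spaces of [6] and imports from [12] the
density of step functions in $L_2(\gS,H)$. The model in [8] is built by a
measurable Gram--Schmidt process. We avoid these steps by working with one
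isometry into the ordinary space $L_2(\rho,H)$. Here the gain is one of
economy and not of principle: the construction of the density is classical,
and the orthogonality argument is that of [8, \S5]. The full text of [12]
was not available to us, so we make no line-by-line comparison with it.

\medskip
{\bf 2. The space $L_2(\gS,H)$.}
Denote by $C_{00}(H)$ the set of finite sums $\sum\varphi_ih_i$, where
$h_i\in H$ and the $\varphi_i$ are continuous scalar functions of compact
support. The Hilbert space $L_2(\gS,H)$ is obtained from $C_{00}(H)$ by
factorization and completion with respect to the seminorm
$$
\|f\|_\gS^2=\int_\R(d\gS(t)f(t),f(t)),
$$
where the integral is the limit of Riemann sums (see [1]).

Fix $\rho\sim\gS$, an orthonormal basis $\{x_j\}$ of $H$, and a
Hilbert--Schmidt operator $T$ with $\ker T=\ker T^*=\{0\}$. The lineal
$H_+:=\ran T$ is dense in $H$. The Berezanskii--Gelfand--Kostyuchenko
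theorem ([1], [5]) gives a weakly measurable function $\Psi(t)\ge0$, with
locally $\rho$-integrable trace $\tau(t)$, such that
\begin{equation}\label{dens}
(\gS(\gd)Tx,Ty)=\int_\gd(\Psi(t)x,y)\,d\rho(t),\qquad x,y\in H.
\end{equation}

For completeness we recall why. Let $\psi_{ij}$ be the derivative of
$(\gS(\cdot)Tx_j,Tx_i)$ with respect to $\rho$, and let
$\tau=\sum_j\psi_{jj}$. Then
$\int_{I_n}\tau\,d\rho\le\|\gS(I_n)\|\sum_j\|Tx_j\|^2<\infty$.
Outside one null set, $\tau(t)<\infty$ and
$\sum\psi_{ij}(t)c_j\bar c_i\ge0$ for all finite sequences $c$ in
$\mathbb Q+i\mathbb Q$, and hence for all finite complex sequences. Since
$|\psi_{ij}|^2\le\psi_{ii}\psi_{jj}$, this form is at most
$\tau(t)\sum|c_j|^2$, so it defines an operator $\Psi(t)$. On the null set
put $\Psi=0$. Identity \eqref{dens} holds for finite combinations of the
$x_j$, and it extends to all $x,y$ by dominated convergence.

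Every continuous function of $\Psi(t)$ is a pointwise limit of polynomials
in $\Psi(t)$, and so is measurable. In particular, $\Phi(t):=\Psi(t)^{1/2}$
is measurable. The fibre $\fH_t$ is the Hilbert space obtained from $H_+$
with the seminorm $\|\Phi(t)T^{-1}h\|$. The map $h\mapsto\Phi(t)T^{-1}h$
identifies it with
$$
\fH_t=\overline{\ran\Phi(t)}=H\ominus\ker\Phi(t).
$$
The direct integral of the fibres is then a closed subspace of $L_2(\rho,H)$:
$$
\fH:=\int_\R\oplus\,\fH_t\,d\rho(t)
=\{F\in L_2(\rho,H):\ F(t)\in\fH_t\ \text{a.e.}\}.
$$
(In the abstract definition [2, Ch.~7], a section $F$ is measurable if all
the functions $(F(t),\Phi(t)x)$ are, that is, if $\Phi F$ is measurable. This
is the same as measurability of $F$ in $H$, because
$F=\lim_n(\Phi+1/n)^{-1}\Phi F$ pointwise.)

\begin{theorem}\label{one}
The functions $f\in C_{00}(H)$ with values in $H_+$ are dense in
$L_2(\gS,H)$ and satisfy
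\begin{equation}\label{norm}
\|f\|_\gS^2=\int_\R\|\Psi(t)^{1/2}T^{-1}f(t)\|^2\,d\rho(t).
\end{equation}
The map $f\mapsto\Psi^{1/2}T^{-1}f$ extends to a unitary operator from
$L_2(\gS,H)$ onto $\fH$. Thus, up to this identification, $\fH$ is the same
for all $T$.
\end{theorem}

\begin{proof}
The functions in question are $f=Tu$ with $u\in C_{00}(H)$. They are dense
because $H_+$ is dense in $H$ and, for $\varphi$ supported in $I_n$,
$$
\|\varphi h-\varphi Tx\|_\gS^2\le
\max|\varphi|^2\,\|\gS(I_n)\|\,\|h-Tx\|^2 .
$$

By \eqref{dens}, the Riemann sum for $\|Tu\|_\gS^2$ over a tagged partition
$\pi$ equals $\int\|\Phi u_\pi\|^2d\rho$, where $u_\pi$ is the corresponding
step approximation of $u$. As the mesh tends to zero, $u_\pi\to u$ uniformly,
with supports in a fixed interval. Since $\|\Phi\|^2\le\tau$, dominated
convergence gives \eqref{norm}. Hence $Tu\mapsto\Phi u$ extends to an
isometry of $L_2(\gS,H)$ into $\fH$.

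Let $F\in\fH$ be orthogonal to its range. Then the locally finite complex
measure $(F,\Phi x_j)\,d\rho$ annihilates every continuous function of
compact support, and so it is zero. This holds for all $j$, whence
$F(t)\in\ker\Phi(t)$ a.e. Since also $F(t)\perp\ker\Phi(t)$ a.e., we get $F=0$.
\end{proof}

More generally, let $f=Tu$, where $u$ is any Borel function with
$\Phi u\in L_2(\rho,H)$. The theorem identifies $f$ with the element of the
completion $L_2(\gS,H)$ that corresponds to $\Phi u$, and \eqref{norm} holds
for it. For $f=\chi_\gd h$ with $h\in H_+$, both sides equal $(\gS(\gd)h,h)$.

\medskip
{\bf 3. Vectors of maximal type.}
A vector $f$ is of maximal type if $\mu_f\sim\gS$. Since
$\mu_f(\gd)=\|\gS(\gd)^{1/2}f\|^2$, the set
$$
K(\gd):=\{f\in H:\ \mu_f(\gd)=0\}=\ker\gS(\gd)
$$
is a closed subspace, which can only grow when $\gd$ shrinks. Thus $f$ is of
maximal type exactly when $f\in K(\gd)$ implies $K(\gd)=H$.

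We call a Gaussian measure in $H$ {\it nondegenerate} if it is not
concentrated on a proper closed complex subspace. It need not be centred or
invariant under multiplication by $i$.

\begin{theorem}\label{two}
Let $\gO_\gS$ be the set of vectors of maximal type for $\gS$. Then:

\noindent{\rm(a)} $H\setminus\gO_\gS$ is a countable union of closed nowhere
dense sets;

\noindent{\rm(b)} $\omega(\gO_\gS)=1$ for every nondegenerate Gaussian
measure $\omega$ in $H$.
\end{theorem}

Nondegeneracy is tacit in [11], and it cannot be weakened. Indeed, let
$\omega$ be concentrated on a closed subspace $M\ne H$, and let $\gS$ be a
single atom equal to the orthoprojection on $M^\perp$. Then
$\omega(\gO_\gS)=0$.

For $g\in H$ and $n\ge1$, let $F_n(g)$ consist of all $f\in H$ for which there
is a Borel set $\gd\subset I_n$ with
$$
\mu_f(\gd)=0,\qquad \mu_g(\gd)\ge1/n .
$$
We call such a set $\gd$ a witness for $f$.

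\begin{lemma}\label{line}
The set $F_n(g)$ is closed. For each $f\in H$ there are only finitely many
$z\in\C$ with $f+zg\in F_n(g)$.
\end{lemma}

\begin{proof}
Let $\gd_z$ and $\gd_w$ be witnesses for $f+zg$ and $f+wg$, where $z\ne w$.
The subspace $K(\gd_z\cap\gd_w)$ contains both vectors, and hence contains
$g$. So the witnesses for different $z$ are disjoint up to $\mu_g$-null sets,
and there are at most $n\mu_g(I_n)$ of them.

Now let $f$ lie in the closure of $F_n(g)$. Choose $f_k\in F_n(g)$, with
witnesses $\gd_k$, such that $\|f-f_k\|\le2^{-k}$. Since $f_k\in K(\gd_k)$,
$$
\mu_f(\gd_k)=\mu_{f-f_k}(\gd_k)\le4^{-k}\|\gS(I_n)\|.
$$
By the Borel--Cantelli lemma, $\gd=\limsup_k\gd_k$ is $\mu_f$-null. Also
$\mu_g(\gd)\ge1/n$, because $\mu_g(I_n)<\infty$. Thus $\gd$ is a witness
for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
(a) Let $\{x_j\}$ be an orthonormal basis of $H$. We have $\gS(\gd)\ne0$ if
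and only if $\mu_{x_j}(\gd)>0$ for some $j$. Therefore
$$
H\setminus\gO_\gS=\bigcup_{j,n}F_n(x_j).
$$
By Lemma \ref{line}, each $F_n(x_j)$ is closed and contains no segment
parallel to $x_j$, so it contains no ball.

(b) Regard $H$ as a real Hilbert space. In an orthonormal eigenbasis of the
covariance operator of $\omega$, the coordinates are independent normal
variables [3, \S2.3]. Let $g_j$ be the basis vectors whose coordinates have
positive variance. Then $\omega$ is concentrated on a translate $S$ of the
closed real span of the $g_j$. The coordinate along $g_j$ has no atoms and is
independent of the others. So Lemma \ref{line} and Fubini's theorem give
$\omega(F_n(g_j))=0$.

Hence almost every $f$ lies in $S$ and in none of the sets $F_n(g_j)$. If
such an $f$ belongs to $K(\gd)$, then so does every $g_j$. Consequently
$S\subset K(\gd)$, and $K(\gd)=H$ by nondegeneracy.
\end{proof}

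In particular, $\gO_\gS$ is a dense $G_\gd$-set by Baire's theorem.

\begin{cor}
Let $E$ be a resolution of the identity in $H$, and let $L$ be a closed
subspace that is cyclic for $E$. Then $L\setminus\gO_E$ is an $F_\sigma$-set
of first category in $L$, and it is null for every nondegenerate Gaussian
measure in $L$.
\end{cor}

\begin{proof}
Let $\gS=P_LE|_L$, where $P_L$ is the orthoprojection on $L$. If
$\gS(\gd)=0$, then $E(\gd)L=\{0\}$, and $E(\gd)=0$ by cyclicity. Thus
$\gO_\gS=\gO_E\cap L$, and Theorem \ref{two} applies.
\end{proof}

{\bf 4. Hellinger chains.}
Let $\gS\ne0$. The following notions are taken from [11].

\begin{dfn}
For an orthonormal basis $\{e_i\}$ of $H$, put
$$
N_\gS(t)=\sup_n\rank\Bigl(\frac{d(\gS e_i,e_j)}{d\rho}(t)\Bigr)_{i,j\le n},
\qquad \Gamma_i(\gS)=\{t:\ N_\gS(t)\ge i\},
$$
and let $m\le\infty$ be the essential supremum of $N_\gS$. A $k$-dimensional
subspace $L$ is a $k$-th Hellinger subspace if
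$\Gamma_i(P_L\gS|_L)=\Gamma_i(\gS)$, up to $\rho$-null sets, for all $i\le k$.
\end{dfn}

\begin{theorem}\label{three}
Every $h\in\gO_\gS$ is the start of a chain
$\C h=H_1\subset H_2\subset\dots\subset H_m$ in which $H_k$ is a $k$-th
Hellinger subspace for each $k$.
\end{theorem}

For $f\in H_+$ put $\hat f=\Phi T^{-1}f$. By \eqref{dens},
$\int_{I_n}\|\hat f\|^2d\rho\le\|\gS(I_n)\|\,\|f\|^2$. So the linear map
$f\mapsto\hat f$ extends by continuity to all of $H$, with
$\hat f(t)\in\fH_t$ a.e. and
\begin{equation}\label{gram}
(\gS(\gd)f,g)=\int_\gd(\hat f(t),\hat g(t))\,d\rho(t),\qquad f,g\in H.
\end{equation}

Given a finite or countable family of vectors $v_i\in H$, let
$M_t\subset\fH_t$ be the closed span of the $\hat v_i(t)$. The formula
\begin{equation}\label{short}
(\gS'(\gd)f,f)=\int_\gd\dist(\hat f(t),M_t)^2\,d\rho(t)
\end{equation}
defines an operator measure $\gS'\le\gS$, a Schur complement of $\gS$.
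Indeed, the integrand is a quadratic form in $\hat f(t)$ that does not exceed
$\|\hat f(t)\|^2$. It is measurable, being an infimum over the countably many
rational combinations of the $\hat v_i(t)$. Taking $f=Tx_j$, for which
$\hat f=\Phi x_j$, we see that
\begin{equation}\label{null}
\gS'(\gd)=0\quad\Longrightarrow\quad M_t=\fH_t\ \text{ for a.e. }t\in\gd .
\end{equation}

Suppose first that the $v_i$ form an orthonormal basis of $H$. Since
$\gS'(\gd)v_i=0$ for all $i$, we have $\gS'=0$, and so $M_t=\fH_t$ a.e.
By \eqref{gram}, the matrices in Definition~1 are the Gram matrices of the
vectors $\hat v_i(t)$. Hence
$$
N_\gS(t)=\dim\fH_t\quad\text{a.e.},
$$
whatever the basis. These Gram matrices do not involve $T$. Thus the fibres
for two choices of $T$ are a.e.\ identified by the unitary operators that
match the vectors $\hat v_i(t)$.

\begin{proof}[Proof of Theorem \ref{three}]
We choose $v_1=h,v_2,\dots$ so that for each $k$
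\begin{equation}\label{ind}
\dim\operatorname{span}\{\hat v_1(t),\dots,\hat v_k(t)\}
=\min(k,N_\gS(t))\quad\text{a.e.}
\end{equation}
For $k=1$ this holds because the set where $\hat h=0$ is $\mu_h$-null, and
therefore $\rho$-null.

Given $v_1,\dots,v_k$, form the measure \eqref{short} for this family. By
Theorem \ref{two} it has a vector $v_{k+1}$ of maximal type. Then $\gS'$
vanishes on the bounded Borel subsets of
$Z=\{t:\ \hat v_{k+1}(t)\in M_t\}$. By \eqref{null}, at almost every point of
$Z$ the span is already the whole of $\fH_t$. Outside $Z$ the new vector
raises the dimension of the span by one. This proves \eqref{ind} for $k+1$.

For finite $k\le m$ put $H_k=\operatorname{span}\{v_1,\dots,v_k\}$. Since
$N_\gS\ge k$ on a set of positive measure, \eqref{ind} gives $\dim H_k=k$.
The compression of $\gS$ to $H_k$ is equivalent to $\rho$, because
$h\in H_k$. By \eqref{gram} and \eqref{ind}, its multiplicity function is
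$\min(k,N_\gS)$. So $H_k$ is a Hellinger subspace. If $m=\infty$, take for
$H_m$ the closure of $\bigcup_kH_k$. The compression to it has multiplicity
function $\sup_k\min(k,N_\gS)=N_\gS$.
\end{proof}

\begin{center}
{\sc References}
\end{center}

{\bf 1.} {\it Yu. M. Berezanskii,} Expansions in eigenfunctions of
selfadjoint operators, Amer. Math. Soc., 1968.
{\bf 2.} {\it M. Sh. Birman and M. Z. Solomyak,} Spectral theory of
self-adjoint operators in Hilbert space, Reidel, 1987.
{\bf 3.} {\it V. I. Bogachev,} Gaussian measures, Amer. Math. Soc., 1998.
{\bf 4.} {\it J. Diestel and J. J. Uhl,} Vector measures, Amer. Math. Soc.,
1977.
{\bf 5.} {\it I. M. Gelfand and A. G. Kostyuchenko,} Dokl. Akad. Nauk SSSR,
{\bf 103}, 349--352 (1955).
{\bf 6.} {\it F. Gesztesy, N. J. Kalton, K. A. Makarov and E. Tsekanovskii,}
Some applications of operator-valued Herglotz functions, arXiv:math/9802103.
{\bf 7.} {\it F. Gesztesy, R. Weikard and M. Zinchenko,} On a class of model
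Hilbert spaces, arXiv:1111.0645.
{\bf 8.} {\it T. Hyt\"onen, J.-P. Pellonp\"a\"a and K. Ylinen,} Positive
sesquilinear form measures and generalized eigenvalue expansions,
arXiv:math/0703589.
{\bf 9.} {\it I. S. Kac,} Zap. Khar'kov. Mat. Obshch. (4), {\bf 22}, 95--113
(1950).
{\bf 10.} {\it C. Liaw, E. Saksman and S. Treil,} Analysis of the singular
spectrum for general perturbations, arXiv:2608.22563.
{\bf 11.} {\it M. M. Malamud and S. M. Malamud,} On the spectral theory of
operator measures, Funct. Anal. Appl., {\bf 36}, 154--158 (2002);
arXiv:math/0206226.
{\bf 12.} {\it M. M. Malamud and S. M. Malamud,} Spectral theory of operator
measures in Hilbert space, St. Petersburg Math. J., {\bf 15}, 323--373 (2004).
{\bf 13.} {\it R. R. Phelps,} Pacific J. Math., {\bf 77}, 523--531 (1978).
{\bf 14.} {\it V. I. Rybakov,} Math. Notes, {\bf 7}, 147--151 (1970).
{\bf 15.} {\it B. Walsh,} Mutual absolute continuity of sets of measures,
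Proc. Amer. Math. Soc., {\bf 29}, 506--510 (1971).

\end{document}
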